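\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[The intrinsic cohomology ring via forgetful maps]{The intrinsic cohomology ring of the universal compactified Jacobian via forgetful maps}
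\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Maulik, Shen, and Yin proved that the perverse filtration on the cohomology of a universal fine compactified Jacobian over $\Mbar_{g,n}$, $n\geq 1$, is multiplicative, and that its associated graded ring depends neither on the degree nor on the stability condition. We give a short proof by an induction which lowers the perversity of a class at the cost of one more marking. The argument also covers $n=0$.

The inputs are the decomposition theorem and the support theorem. Neither Fourier--Mukai duality nor Arinkin's Poincar\'e sheaf is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
The ground field is $\BC$, cohomology has coefficients in $\BQ$, and $2g-2+n>0$.

A nondegenerate stability condition $\phi$ of degree $d$, in the sense of Kass--Pagani \cite{KP} and Melo \cite{Melo}, determines a nonsingular compactification
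\[
\pi:\Jbar^{d,\phi}_{g,n}\to\Mbar_{g,n}
\]
of the universal Jacobian. Bae, Maulik, Shen, and Yin \cite{BMSY} found that its cohomology, as an algebra over $H^*(\Mbar_{g,n})$, can change with $\phi$, but that the change disappears in the associated graded of the perverse filtration. They call this associated graded the \emph{intrinsic cohomology ring}. Their proof of its independence runs through the Fourier theory of abelian fibrations with singular fibers. Here we deduce it from the projection formula for the map which forgets a marking.

\subsection{Fine compactified Jacobians}
Let $P_0\subset\cdots\subset P_{2g}$ be the perverse filtration defined by $\pi$, and put
\[
\BH^{d,\phi}_{g,n}:=\bigoplus_{k,m}\Gr^P_kH^m(\Jbar^{d,\phi}_{g,n}).
\]

\begin{thm}\label{thm:main}
Let $n\geq0$, and let $\phi$ and $\phi'$ be nondegenerate stability conditions on $\Mbar_{g,n}$, of any degrees $d$ and $d'$.
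\begin{enumerate}
\item[(i)] We have $P_k\cup P_l\subset P_{k+l}$ for all $k,l$. This makes $\BH^{d,\phi}_{g,n}$ a bigraded $H^*(\Mbar_{g,n})$-algebra, in which $H^m(\Mbar_{g,n})$ has bidegree $(0,m)$.
\item[(ii)] The bigraded $H^*(\Mbar_{g,n})$-algebras $\BH^{d,\phi}_{g,n}$ and $\BH^{d',\phi'}_{g,n}$ are canonically isomorphic.
\end{enumerate}
\end{thm}

For $n\geq1$ this is \cite[Theorem 0.6]{BMSY}. The case $n=0$ is left open in \cite[Remark 0.7]{BMSY}. We prove the result over open substacks of $\Mbar_{g,n}$ (Theorem \ref{thm:open}), so the degree-independence over the locus of integral curves, \cite[Theorem 0.3]{BMSY}, follows as well.

\subsection{Ideas of the proof}
Write $X=\Jbar^{d,\phi}_{g,n}$. There is a fine compactified Jacobian $X^+$ over $\Mbar_{g,n+1}$ with a forgetful morphism $q:X^+\to X$. It carries a divisor class $\xi$, which is essentially the first Chern class of the universal sheaf at the new marking. We establish two facts.
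\begin{enumerate}
\item[(a)] The maps $q^*$ and $q_*$ preserve the perverse filtrations, and $\xi$ raises perversity by at most one. On the associated graded, all three operators are determined over the locus of nonsingular curves, and do not depend on $d$ or $\phi$.
\item[(b)] For $k\geq1$, every class in $P_kH^*(X)$ equals $q_*(\xi\cup\beta)$ modulo $P_{k-1}H^*(X)$, for some $\beta\in P_{k-1}H^*(X^+)$.
\end{enumerate}
The identity
\begin{equation}\label{eq:proj}
q_*(\xi\cup\beta)\cup\gamma=q_*\big(\xi\cup(\beta\cup q^*\gamma)\big)
\end{equation}
then expresses multiplication by a class of perversity $k$ through multiplication by a class of perversity $k-1$. Both parts of Theorem \ref{thm:main} follow by induction on $k$, for all $n$ at once.

\subsection{Relations to other work}

\subsubsection{The Fourier approach}
The proof in \cite{BMSY} builds on Maulik--Shen--Yin \cite{MSY}; see also \cite{MSY2}. Besides the decomposition and support theorems, it uses the Poincar\'e sheaf and derived equivalence of Arinkin \cite{A} and Melo--Rapagnetta--Viviani \cite{MRV2}, singular Riemann--Roch, two Fourier vanishing theorems proved with Adams operations, and an analysis of the support of the convolution kernel. We keep only the decomposition and support theorems, which are additive statements. Fact (b) takes the place of the description of $P_k$ by Fourier projectors in \cite{MSY}.

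The Fourier approach also treats arbitrary planar singularities; see \cite[Theorem 0.8]{BMSY} and its strengthening in \cite{MSY3}. Our argument concerns stable curves only. We also do not revisit the examples of \cite[Theorem 0.5]{BMSY}, in which the ordinary cohomology rings differ.

\subsubsection{Sources of the ingredients}
Controlling a perverse filtration by tautological operators which shift it by known amounts is the strategy of the proofs of $P=W$ in \cite{MS,HMMS}. Deducing such shifts from a support theorem is an idea of Maulik--Shen \cite{MS}. For the divisor classes attached to markings, the shift by one is due to Bae--Molcho--Pixton \cite[Proposition 8.7]{BMP}; we reprove it below. Forgetful morphisms of universal compactified Jacobians appear in Melo \cite{Melo}, and direct images under contractions of rational components are studied by Esteves--Pacini \cite{EP}. The isogeny by which we compare degrees is taken from \cite[Section 0.2]{BMSY}. Our contribution is the induction based on \eqref{eq:proj}, together with the observation that the leading terms of its three operators are determined generically.

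\section{Fine compactified Jacobians}

This section fixes notation, states the results we quote, and proves a lemma on morphisms of intersection complexes. Functors on constructible complexes are derived; functors on coherent sheaves are not.

\subsection{Stability conditions}
A stability condition $\phi$ gives a real number to each vertex of each stable graph of type $(g,n)$, invariantly under isomorphisms and additively under edge contractions. For a closed subset $Z$ of a stable marked curve $C$, let $\phi(Z)$ be the sum over the irreducible components of $C$ contained in $Z$. We normalize by Euler characteristics: for a subcurve $Z$, our $\phi(Z)$ is that of \cite{KP} minus $\frac12\deg(\omega_C|_Z)$. Thus $\phi$ has degree $d$ if $\phi(C)=d+1-g$.

In this normalization, a rank $1$ torsion-free sheaf $F$ on $C$ with $\chi(F)=\phi(C)$ is \emph{semistable} if
\[
\chi(G)\leq\phi(\Supp G)\quad\text{for all subsheaves }G\subset F.
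\]
It is \emph{stable} if, in addition, the inequality is strict whenever $\emptyset\neq\Supp G\neq C$.

Let $B\subset\Mbar_{g,n}$ be an open substack containing $U:=\CM_{g,n}$. We assume that $\phi$ is \emph{nondegenerate over $B$}, meaning that all semistable sheaves on curves in $B$ are stable. Let
\[
\pi:X\to B
\]
be the moduli stack of these sheaves, rigidified by scalars. It is a nonsingular irreducible Deligne--Mumford stack, and $\pi$ is proper and representable; see \cite[Corollary 4.4]{KP} and, for the statement locally on the base, \cite{MRV1}. The restriction $X_U$ is the relative $\Pic^d$, a torsor under the Jacobian $J\to U$.

\subsection{Perverse filtration}
We use the \emph{decomposition theorem} in the following form: if $h:Y\to B$ is proper and representable and $Y$ is nonsingular, then $h_*\BQ_Y$ is a direct sum of shifted simple perverse sheaves \cite{BBD}; see \cite{Sun,Tub} for stacks. Every direct summand of $h_*\BQ_Y$ then has the same property.

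For a local system $L$ on a dense open substack, we normalize the intersection complex $\IC(L)$ so that it restricts to $L$ in degree $0$. Let $V$ be the local system on $U$ with fibers $H^1(J_b)$, and set
\[
I_k:=\IC(\wedge^kV)\in D^b_c(B),\qquad \BI_k:=H^*(B,I_k[-k]).
\]
These involve neither $d$ nor $\phi$. Translations act trivially on the cohomology of $J_b$, so there is a canonical identification
\begin{equation}\label{eq:can}
(R^k\pi_*\BQ_X)|_U=\wedge^kV.
\end{equation}

\begin{thm}[Support theorem {\cite[Theorem 5.12]{MSV}}]\label{thm:supp}
Every simple summand of $R:=\pi_*\BQ_X$ has support $B$. Equivalently,
\begin{equation}\label{eq:split}
R\simeq\bigoplus_{k=0}^{2g}I_k[-k].
\end{equation}
\end{thm}

Migliorini--Shende--Viviani prove this for versal families, and the first assertion is \'etale local on $B$. For a formulation directly over $\Mbar_{g,n}$, see \cite[Theorem 1.1]{Wu}.

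We choose \eqref{eq:split} so that it induces \eqref{eq:can}. The perverse filtration is then given by
\begin{equation}\label{eq:gr}
P_kH^*(X)=\bigoplus_{i\leq k}\BI_i,\qquad\Gr^P_kH^*(X)=\BI_k.
\end{equation}
The second identification does not depend on the choice, because an automorphism of $I_k$ is determined over $U$.

\subsection{Generic determination}
Let $B^+\subset\Mbar_{g,n+1}$ be the preimage of $B$ under the map forgetting the last marking. Then
\[
f:B^+\to B
\]
is the universal curve, so it is proper, representable, and flat of relative dimension $1$. It is smooth on $W:=f^{-1}(U)$.

\begin{lem}\label{lem:rigid}
Let $M$ be an intersection complex with full support on $B$, and let $N,N'$ be intersection complexes with full support on $B^+$. A morphism of any of the forms
\[
N'\to N[r],\qquad f^*M\to N[r],\qquad N\to f^!M[r-2]
\]
is determined by its restriction to $W$ if $r\leq1$, and is zero if $r<0$.
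\end{lem}

\begin{proof}
Verdier duality turns the third form into the second, with the same $r$. So consider $u:K\to N[r]$, where $K$ is $N'$ or $f^*M$. We have
\[
\codim\Supp\CH^a(K)>a\quad\text{for all }a>0,
\]
since this holds for intersection complexes and is preserved by flat pullback.

Suppose that $u$ vanishes on a dense open substack, and let $i$ be the inclusion of its complement. Then $u$ factors through $i_*i^!N[r]$, so it comes from a morphism $i^*K\to i^!N[r]$. Put $s=\dim B^+$. The complement has dimension at most $s-1$, so the bound above gives $i^*K\in{}^{\mathfrak p}D^{\leq s-1}$. Since $N[s]$ is an intermediate extension, $i^!N[r]\in{}^{\mathfrak p}D^{\geq s+1-r}$. Hence $u=0$ if $r\leq1$.

Finally, $K$ and $N$ are sheaves in degree $0$ on some dense open substack. If $r<0$, then $u$ vanishes there, and therefore everywhere.
\end{proof}

For a constant source, the case $r=1$ is the injectivity of restriction on the first intersection cohomology group, which is familiar from the theory of normal functions \cite{BFNP}.

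\section{Adding a marking}

We now construct $X^+$, $q$, and $\xi$, and prove facts (a) and (b) of the introduction.

\subsection{The forgetful morphism}

\begin{prop}\label{prop:q}
There is a nondegenerate stability condition $\phi^+$ of degree $d$ on $\Mbar_{g,n+1}$ whose compactified Jacobian $X^+$ over $B^+$ fits into a commutative square
\[
\begin{tikzcd}
X^+\arrow[r,"q"]\arrow[d,"\pi^+"']&X\arrow[d,"\pi"]\\
B^+\arrow[r,"f"]&B.
\end{tikzcd}
\]
The square is Cartesian over $U$, that is, $X^+_W=W\times_UX_U$.
\end{prop}

\begin{proof}
For a stable curve $C^+$ with $n+1$ markings, let $c:C^+\to C$ be the stabilization after forgetting $x_{n+1}$. Either $c$ is an isomorphism, or it contracts one component $E\simeq\BP^1$ to a point $p$, and then $E$ is the scheme-theoretic fiber over $p$. For a subcurve $Z\subset C^+$, put
\[
\phi^+(Z):=\phi(c(Z))+\epsilon\,\eta(Z),\qquad
\eta(Z):=\#(Z\cap\{x_{n+1}\})-\frac{\deg(\omega_{C^+,\log}|_Z)}{2g-1+n}.
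\]
Stabilization commutes with specialization, so $\phi^+$ is a stability condition of degree $d$. As $\omega_{C^+,\log}$ is ample, $0<|\eta(Z)|<1$ for $\emptyset\neq Z\neq C^+$. There are finitely many stable graphs, so for small $\epsilon>0$ none of these $\phi^+(Z)$ is an integer, and every integer $\leq\phi^+(Z)$ is also $\leq\phi(c(Z))$. Thus $\phi^+$ is nondegenerate, and every $\phi^+$-stable sheaf $F$ satisfies
\begin{equation}\label{eq:ss}
\chi(G)\leq\phi(c(\Supp G))\quad\text{for all }G\subset F.
\end{equation}

We claim that $R^1c_*F=0$ and that $c_*F$ is $\phi$-semistable. We may assume that $c$ contracts $E$. Note that $R^1c_*$ is right exact, because the fibers of $c$ have dimension at most $1$.

The largest subsheaf of $F$ supported on $E$ is a line bundle on $E$ with $\chi\leq0$, by \eqref{eq:ss}. It has no nonzero sections, so $c_*F$ is torsion-free. Next let $F_E$ be $F|_E$ modulo torsion. Applying \eqref{eq:ss} to the kernel of $F\to F_E$ gives $\chi(F_E)\geq0$. Hence
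\begin{equation}\label{eq:h1}
(R^1c_*F)\otimes\BC(p)=H^1(E,F|_E)=H^1(E,F_E)=0.
\end{equation}
So $R^1c_*F=0$ and $\chi(c_*F)=\chi(F)$. Finally, for $G\subset c_*F$, let $G^+\subset F$ be the image of $c^*G$. Locally over $C$ it is a quotient of a free sheaf, and $R^1c_*\CO_{C^+}=0$, so $R^1c_*G^+=0$. Moreover $G\subset c_*G^+$, with equality away from $p$. Therefore
\[
\chi(G)\leq\chi(c_*G^+)=\chi(G^+)\leq\phi(c(\Supp G^+))=\phi(\Supp G),
\]
which proves the claim.

For a flat family of such sheaves $F$, the vanishing of $H^1$ on the fibers of $c$ in \eqref{eq:h1} implies that $c_*F$ is flat over the parameter scheme and commutes with base change \cite[Corollary 1.5]{Kn}. So $F\mapsto c_*F$ defines $q$.

Over $W$ the curve $C$ is nonsingular, and $C^+$ is either $C$ or $C$ with a rational tail $E$. In the latter case a stable $F$ is a line bundle, since otherwise it would split as a direct sum at the node. For a line bundle, stability reads
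\[
\chi(F|_E)-1<\phi^+(E)<\chi(F|_E).
\]
As $0<\phi^+(E)<1$, this says that $F|_E$ is trivial. Hence $L\mapsto c^*L$ is inverse to $(\pi^+,q):X^+_W\to W\times_UX_U$.
\end{proof}

Theorem \ref{thm:supp} applies to $\pi^+$ as well. We write $R^+,I_k^+,\BI_k^+$ for the resulting objects, and we always give $H^*(X^+)$ the perverse filtration defined by $\pi^+$. Note that $I_k^+|_W=f^*\!\wedge^k\!V$.

\subsection{A divisor class}
Put $e=2g-2+n>0$, and consider the morphisms over $U$
\begin{align*}
a&:W\to J,& x&\mapsto\CO_C(ex)\otimes\omega_{C,\log}^{-1},\\
\mu&:X_U\to J,& L&\mapsto L^{\otimes e}\otimes\omega_{C,\log}^{-d}.
\end{align*}
On the fibers over $b=[C]\in U$, the map $a^*:H^1(J_b)\to H^1(C)$ is $e$ times the Abel--Jacobi isomorphism, and $\mu^*$ acts on $\wedge^kV_b$ as $e^k$.

Let $\CP$ be the normalized Poincar\'e line bundle on $J\times_UJ$, given by the principal polarization. Put
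\[
\xi_0:=c_1\big((a\times\mathrm{id})^*\CP\big)\in H^2(W\times_UJ).
\]
This class does not involve $d$ or $\phi$. Since $X^+$ is nonsingular, the line bundle $(a\times\mu)^*\CP$ on $X^+_W$ extends to $X^+$. Let $\xi\in H^2(X^+)$ be the first Chern class of any extension.

On $J_b\times J_b$, the class $c_1(\CP)$ is a nondegenerate tensor in $H^1(J_b)\otimes H^1(J_b)$. Hence
\begin{equation}\label{eq:xi}
\xi|_{C\times X_b}\ \text{ is a nondegenerate tensor in }\ H^1(C)\otimes H^1(X_b).
\end{equation}
In particular, $\xi$ vanishes on each fiber $\{x\}\times X_b$ of $\pi^+$ over $W$. Likewise $\xi_0$ vanishes on each $\{x\}\times J_b$.

\subsection{Three operators}
The morphism $q$ is proper, its source and target are nonsingular, and their dimensions differ by $1$. So it has a Gysin map $q_*:H^*(X^+)\to H^{*-2}(X)$.

\begin{prop}[Leading terms]\label{prop:ops}
The maps $q^*$ and $q_*$ send $P_k$ into $P_k$, and cup-product with $\xi$ sends $P_k$ into $P_{k+1}$. The induced maps
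\[
\overline{q}^{\,*}:\BI_k\to\BI_k^+,\qquad
\overline{q}_*:\BI_k^+\to\BI_k,\qquad
\overline{\xi}:\BI^+_k\to\BI^+_{k+1}
\]
are independent of $d$, of $\phi$, and of all choices.
\end{prop}

\begin{proof}
The three operators are induced by morphisms of complexes
\[
R\to f_*R^+,\qquad f_*R^+\to R[-2],\qquad R^+\to R^+[2].
\]
Write each as a matrix with respect to the splittings \eqref{eq:split} of $R$ and $R^+$. By adjunction, the entries from the $k$-th summand to the $l$-th are morphisms
\[
f^*I_k\to I_l^+[k-l],\qquad I_k^+\to f^!I_l[k-l-2],\qquad I_k^+\to I_l^+[k-l+2].
\]
These have the three forms treated in Lemma \ref{lem:rigid}.

For $q^*$ and $q_*$, the lemma shows that the entries with $l>k$ vanish, and that those with $l=k$ are determined over $W$. There $q$ is a base change of the smooth morphism $f$, so $f^*R=R^+=f^!R[-2]$. Both diagonal entries therefore restrict to the identity of $f^*\!\wedge^k\!V$, whatever $d$ and $\phi$ are.

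For $\xi$, the entries with $l>k+2$ vanish by the lemma. Over $W$, the entry with $l=k+2$ is cup-product with the restriction of $\xi$ to the fibers, which is zero. By the lemma this entry vanishes on $B^+$. It remains to consider the entry
\[
\xi^{(k)}:I_k^+\to I_{k+1}^+[1],
\]
which induces $\overline\xi$. By the case $r=1$ of the lemma, it suffices to show that $\xi^{(k)}|_W$ is independent of $d$, $\phi$, and the choices.

Fix, once and for all, a splitting \eqref{eq:split} for $J\to U$, and pull it back to $W$. Cup-product with $\xi_0$ is then a matrix over $W$ whose entries with $l>k+1$ vanish, for the same reasons as above. Call $\xi_0^{(k)}$ its entry with $l=k+1$. The matrix of $(\mathrm{id}\times\mu)^*$ has zero entries for $l>k$, since there are no negative Ext groups between sheaves, and its diagonal entries are $e^k$. Over $W$ we have $\xi=(\mathrm{id}\times\mu)^*\xi_0$, and hence the identity of morphisms of complexes
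\[
\xi\circ(\mathrm{id}\times\mu)^*=(\mathrm{id}\times\mu)^*\circ\xi_0.
\]
Its entry from $k$ to $k+1$ reads $e^k\,\xi^{(k)}|_W=e^{k+1}\xi_0^{(k)}$. Thus $\xi^{(k)}|_W=e\,\xi_0^{(k)}$, as required.
\end{proof}

\begin{prop}[Generation]\label{prop:gen}
For $k\geq1$, the map
\[
T:=\overline q_*\circ\overline\xi:\BI^+_{k-1}\to\BI_k
\]
is surjective.
\end{prop}

\begin{proof}
Put $K:=\bigoplus_{i<k}f_*I_i^+[-i]$, so that $H^*(B,K)=P_{k-1}H^*(X^+)$. Consider the composition
\[
u:K\longrightarrow f_*R^+\xrightarrow{\ q_*(\xi\cup-)\ }R\longrightarrow I_k[-k].
\]
By Proposition \ref{prop:ops}, it induces on global cohomology the projection to $\BI^+_{k-1}$ followed by $T$. So it suffices to show that $u$ has a section.

At $b=[C]\in U$, the stalk cohomology of $K$ is the step $H^*(C)\otimes H^{<k}(X_b)$ of the Leray filtration of $C\times X_b\to C$. On the subspace $H^1(C)\otimes H^{k-1}(X_b)$, the map $u$ is
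\[
\alpha\otimes\beta\mapsto\Big(\int_C\xi\cup\alpha\Big)\cup\beta\in H^k(X_b).
\]
By \eqref{eq:xi}, the first factor runs through all of $H^1(X_b)$. Since $H^*(X_b)$ is generated by $H^1(X_b)$, the map $\CH^k(u)$ is surjective over $U$.

The complex $K$ is a summand of $(f\pi^+)_*\BQ_{X^+}$. By the decomposition theorem, $K\simeq\bigoplus_jK_j[-j]$, with each $K_j[\dim B]$ a semisimple perverse sheaf. The cohomology sheaves of $K$ are locally constant over $U$, so $K_j|_U=\CH^j(K)|_U$. Thus $u$ restricts to a morphism of perverse sheaves
\[
K_k[\dim B]\to I_k[\dim B]
\]
which is surjective over $U$. An intermediate extension has no nonzero quotient supported on $B\setminus U$, so this morphism is surjective. It splits because its source is semisimple.
\end{proof}

\section{Independence of the stability}

In this section we carry out the induction over an arbitrary $B$, and then specialize.

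\subsection{Cup-product}

\begin{thm}\label{thm:open}
Let $B\subset\Mbar_{g,n}$ be an open substack containing $\CM_{g,n}$, and let $\phi$ be a stability condition of degree $d$ which is nondegenerate over $B$. For all $k,l\geq0$ the following hold.
\begin{enumerate}
\item[(i)] (Multiplicativity) $P_kH^*(X)\cup P_lH^*(X)\subset P_{k+l}H^*(X)$.
\item[(ii)] (Independence) The product $\overline\cup:\BI_k\otimes\BI_l\to\BI_{k+l}$ induced through \eqref{eq:gr} does not depend on $d$ or $\phi$.
\end{enumerate}
Moreover, $\pi^*$ identifies $H^*(B)$ with $P_0H^*(X)=\BI_0$.
\end{thm}

\begin{proof}
We fix $g$ and argue by induction on $k$, for all $l,n,B,d,\phi$ simultaneously.

The unit $\BQ_B\to R$ is the inclusion of the summand $I_0=\BQ_B$, because the other summands lie in positive degrees. This gives the last assertion. Cup-product with classes in $P_0$ is therefore the natural action of $H^*(B)$ on $H^*(B,R)$. It restricts to the natural action on each summand $\BI_l=H^*(B,I_l[-l])$. This proves (i) and (ii) for $k=0$.

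Now let $k\geq1$, and take $\alpha\in P_kH^*(X)$ and $\gamma\in P_lH^*(X)$. By Proposition \ref{prop:gen}, we can write
\[
\alpha=q_*(\xi\cup\beta)+\alpha',\qquad\beta\in P_{k-1}H^*(X^+),\quad\alpha'\in P_{k-1}H^*(X).
\]
The projection formula gives
\begin{equation}\label{eq:step}
\alpha\cup\gamma=q_*\big(\xi\cup(\beta\cup q^*\gamma)\big)+\alpha'\cup\gamma.
\end{equation}
By Proposition \ref{prop:ops}, $q^*\gamma$ lies in $P_l$. By the induction hypothesis for $X^+$ and for $X$, the classes $\beta\cup q^*\gamma$ and $\alpha'\cup\gamma$ lie in $P_{k+l-1}$. Applying Proposition \ref{prop:ops} again, we get $\alpha\cup\gamma\in P_{k+l}$. This proves (i).

On the associated graded, \eqref{eq:step} becomes
\begin{equation}\label{eq:rec}
T(y)\mathbin{\overline\cup}z=T\big(y\mathbin{\overline\cup}\overline q^{\,*}z\big),\qquad y\in\BI^+_{k-1},\quad z\in\BI_l.
\end{equation}
The maps $T$ and $\overline q^{\,*}$ are independent of $d,\phi$ by Proposition \ref{prop:ops}. So is the product on the right-hand side, by the induction hypothesis over $B^+$. Since $T$ is surjective, (ii) follows.
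\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $B=\Mbar_{g,n}$ in Theorem \ref{thm:open}. Multiplicativity and the description of $P_0$ give (i). The canonical identifications \eqref{eq:gr} give isomorphisms of bigraded vector spaces
\[
\BH^{d,\phi}_{g,n}\simeq\bigoplus_k\BI_k\simeq\BH^{d',\phi'}_{g,n}.
\]
Their composition is the identity on $\BI_0=H^*(\Mbar_{g,n})$, and it respects products by Theorem \ref{thm:open}(ii). This proves (ii). \qed

\begin{rmk}
Let $n=0$, and let $B$ be the locus of integral stable curves. For every $d$, the condition $\phi(Z)=\frac{d+1-g}{2g-2}\deg(\omega_C|_Z)$ is nondegenerate over $B$, and $X$ parameterizes all rank $1$ torsion-free sheaves of degree $d$. In this case Theorem \ref{thm:open} gives \cite[Theorem 0.3]{BMSY}.
\end{rmk}

\begin{rmk}
Applying Proposition \ref{prop:gen} $k$ times, we can write any element of $\Gr^P_kH^*(\Jbar^{d,\phi}_{g,n})$ as $T^k(y)$ with $y\in H^*(\Mbar_{g,n+k})$. By \eqref{eq:rec}, its product with $z$ is $T^k\big(y\cdot(\overline q^{\,*})^kz\big)$, where the dot is the module structure over $H^*(\Mbar_{g,n+k})$. This describes the intrinsic cohomology ring in terms of the intersection cohomology of the local systems $\wedge^kV$ on moduli spaces of curves.
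\end{rmk}

\end{document}
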